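\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\da}{\dashrightarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cl}{\mathbb{C}\mathrm{l}}
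\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Dixmier-Douady bundles from leaves]
{Dixmier-Douady bundles from\\ the leaves of a Dirac structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseev and Meinrenken constructed a functor from Dirac structures to
Dixmier-Douady bundles, using families of boundary value problems and
infinite-dimensional spin representations. We obtain the same functor
from finite-dimensional Clifford algebras. The bundle attached to
$E\subset V\oplus V^*$ is the stabilized Clifford algebra of the
projection of $E$ to $V$. The Morita morphism attached to a strong Dirac
morphism comes from an explicit symplectic form, and compatibility with
composition follows by rotating two summands.
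\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Every symplectic vector bundle $V$ has a distinguished
$\on{Spin}_c$-structure. In the language of Dixmier-Douady theory
\cite{DD,Pl}, the spinor module of a compatible complex structure is a
Morita trivialization of the Clifford bundle $\Cl(V)$. Alekseev and
Meinrenken \cite{AM} extended this fact to Dirac geometry. Their
\emph{Dirac-Dixmier-Douady functor} assigns a Dixmier-Douady bundle
$\cA_E$ to each Dirac structure $E\subset V\oplus V^*$, and a Morita
morphism $\cA_E\da\cA_{E'}$ to each strong Dirac morphism $E\da E'$. It
respects compositions and direct sums up to 2-isomorphism. Up to Morita
isomorphism it takes $V^*$ to $\C$ and $V$ (of even rank) to $\Cl(V)$,
and it takes a symplectic form to its $\on{Spin}_c$-structure. It follows
that the Atiyah-Segal bundle \cite{AS} over a compact Lie group is
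multiplicative, and that q-Hamiltonian spaces \cite{AMM} have twisted
$\on{Spin}_c$-structures.

In \cite{AM}, the Dirac structure serves as a boundary condition for
$\partial/\partial t$ on $L^2([0,1],V)$. The resulting family of unbounded
operators reduces the structure group to the restricted orthogonal group,
and $\cA_E$ is obtained from the Shale-Stinespring theorem and Araki's
continuity theorem. Morphisms are defined by transport along paths of
Dirac structures. The later approaches to twisted
$\on{Spin}_c$-structures by Song \cite{So} and by
Loizides-Meinrenken-Song \cite{LMS} rely on the spin representation of
the loop group. Gerbes over compact Lie groups do have finite-dimensional
models, due to Gaw\c{e}dzki-Reis \cite{GR} and Meinrenken \cite{Me1}
among others, but we know of no earlier such model for the functor.

The purpose of this paper is to give an elementary proof of the theorem
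of Alekseev and Meinrenken. Let $R_m\subset V_m$ be the projection of
$E_m$. For a Dirac manifold, this is the tangent space to the
presymplectic leaf through $m$. When its dimension is even, we put
\begin{equation}\label{eq:fiber}
(\cA_E)_m=\Cl(R_m)\otimes\K(\cH),
\end{equation}
where $\cH$ is a fixed Hilbert space. The proof has three steps.
\begin{enumerate}
\item Locally there are 2-forms $\beta$ on $V$ which, added to the
leafwise 2-form, make all the $R_m$ symplectic. Although $\dim R_m$
jumps, the resulting spinor modules give compatible local
trivializations of \eqref{eq:fiber}.
\item For a strong Dirac morphism $(\Theta,\om)\colon E\da E'$, the matrix
$\left(\begin{smallmatrix}\om&-\Theta^*\\ \Theta&0\end{smallmatrix}\right)$
is a global 2-form of this kind for $E\oplus(E')^{\op}$. Its spinor
module defines the Morita morphism. The statements about identity
morphisms and symplectic forms then hold by definition.
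\item Rotations of $V'\oplus V'$ preserve $E'\oplus E'$. This reduces
compositions to direct sums.
\end{enumerate}
No unbounded operators, polarizations or infinite-dimensional Clifford
algebras occur. The analysis consists of one integral of matrices and an
application of the Gram-Schmidt process.

Several ingredients are borrowed. The leafwise description of Dirac
structures is due to Courant \cite{Co}; for its behavior under addition
of 2-forms see \cite{BR}. Gluing local Fock spaces into a gerbe goes back
to Carey-Mickelsson-Murray \cite{CMM}, and it also underlies \cite{AM}.
The integral in Lemma \ref{lem:J} is adapted from an argument of Graf
\cite[Section 4.2]{AM}. Lemma \ref{lem:graph} uses the familiar fact that
a metric provides a complement to any Lagrangian subspace, and is close
to the pull-back of complements in \cite{ABM}. Proposition
\ref{prop:triv} is a case of the stabilization theorem of Dixmier-Douady
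and Kasparov \cite{DD,Ka}, and we follow Kasparov's method. The rotation
is the one from the Whitehead lemma in $K$-theory.

Section \ref{sec:dirac} contains the linear algebra, and Section
\ref{sec:dd} recalls the formal properties of Morita morphisms. In
Section \ref{sec:spinor} we study the spinor modules of the spaces $R_m$.
Section \ref{sec:functor} constructs the functor and proves the main
result, Theorem \ref{th:main}, and Section \ref{sec:qham} deduces the two
applications. The Appendix, which is not used in the proof of Theorem
\ref{th:main}, identifies our functor with that of \cite{AM} on both
objects and morphisms.

\section{Dirac structures and admissible 2-forms}\label{sec:dirac}
Base spaces are paracompact Hausdorff. Real vector bundles $V\to M$ come
with a Euclidean metric $B$, which identifies $V^*$ with $V$. We regard a
2-form $\beta$ on $V$ as a skew-adjoint endomorphism by
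$\beta(v,w)=B(v,\beta w)$, so that $\iota_v\beta=-\beta v$.

\subsection{Dirac structures and their morphisms}
A \emph{Dirac structure} on $V$ is a sub-bundle $E\subset V\oplus V^*$
which is its own orthogonal for the pairing
\[ \langle(v,\alpha),(w,\mu)\rangle=B(\alpha,w)+B(\mu,v).\]
The summands $V$ and $V^*$ are examples. As a Dirac structure, $\R^k$
will mean the first of these, for the trivial bundle $V=M\times\R^k$. The
opposite of $E$ is $E^{\op}=\{(v,-\alpha)\mid(v,\alpha)\in E\}$.

Let $f=(\Theta,\om)$ consist of a bundle map $\Theta\colon V\to V'$,
covering $\Phi\colon M\to M'$, and a 2-form $\om$ on $V$. The map $\Theta$
need not respect the metrics. Write
\[ (v,\alpha)\sim_f(v',\alpha')\quad\Longleftrightarrow\quad
v'=\Theta v,\ \ \alpha+\om v=\Theta^*\alpha'.\]
Then $f\colon E\da E'$ is a \emph{strong Dirac morphism} if, for all $m$,
the elements related to elements of $E_m$ are exactly those of
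$E'_{\Phi(m)}$, and no non-zero element of $E_m$ is related to $0$. The
composition
\[ (\Theta',\om')\circ(\Theta,\om)
=(\Theta'\Theta,\ \om+\Theta^*\om'\Theta)\]
corresponds to the composition of relations. Hence strong Dirac morphisms
are closed under composition, as well as under direct sums. An
\emph{isometry} of Dirac structures is an orthogonal isomorphism
$u\colon V\to V'$ with $(u\oplus u)E=E'$; we identify it with the strong
Dirac morphism $(u,0)$.

All our constructions will commute with pull-back. Replacing $E'$ by
$\Phi^*E'$, we therefore assume $\Phi=\id$ unless stated otherwise.

\subsection{Admissible 2-forms}
The \emph{range} of $E$ is its projection $R\subset V$. This is a family
of subspaces, in general not a sub-bundle. Let $P$ be the fiberwise
orthogonal projection onto $R$. Since $E\cap V^*$ is the annihilator of
$R$, there is a fiberwise endomorphism $\sigma$ of $R$ with
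\[ E=\{(v,\alpha)\mid v\in R,\ P\alpha=\sigma v\}.\]
It is skew-adjoint because $E$ is isotropic.

\begin{definition}
A 2-form $\beta$ on $V$ is \emph{admissible} for $E$ if the bundle map
\begin{equation}\label{eq:adm}
E\to V,\quad (v,\alpha)\mapsto\alpha+\beta v
\end{equation}
is an isomorphism. Equivalently, the skew-adjoint operator
$\Om_\beta=\sigma+P\beta|_R$ is invertible on each $R_m$.
\end{definition}

The inverse of \eqref{eq:adm}, followed by $(v,\alpha)\mapsto v$, is
\[ a_\beta=\Om_\beta^{-1}P.\]
Thus $a_\beta$ is a \emph{continuous} skew-adjoint endomorphism of $V$
with image $R$, even though $P$ may be discontinuous.

We call $E$ \emph{even} or \emph{odd} at $m$ according to the parity of
$\dim R_m$. It is even at $m$ exactly if $E_m$ has an admissible 2-form.
Any continuous extension of this form is admissible near $m$. So the set
where $E$ is even is open, and admissible forms exist locally on it.
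Applying this to $E\oplus\R$ as well, we see that the parity is locally
constant.

\subsection{The 2-form of a Dirac morphism}
\begin{lemma}\label{lem:graph}
If $f=(\Theta,\om)\colon E\da E'$ is a strong Dirac morphism, then the
2-form
\[ \beta_f=\begin{pmatrix}\om&-\Theta^*\\ \Theta&0\end{pmatrix}\]
on $V\oplus V'$ is admissible for $E\oplus(E')^{\op}$. In particular, $E$
and $E'$ have the same parity.
\end{lemma}
\begin{proof}
An element of the kernel of \eqref{eq:adm} is given by $(v,\alpha)\in E$
and $(v',\alpha')\in E'$ with
\[ \alpha+\om v=\Theta^*v',\qquad \alpha'=\Theta v.\]
These equations say that $(v,\alpha)\sim_f(\alpha',v')$. Hence
$(\alpha',v')\in E'$, and pairing with $(v',\alpha')\in E'$ gives
$\|v'\|^2+\|\alpha'\|^2=0$. So $(v,\alpha)\sim_f0$, and therefore
$(v,\alpha)=0$.
\end{proof}

\section{Morita morphisms}\label{sec:dd}
We recall some standard notions; see \cite{AS} or \cite[Section 2.1]{Me2}.
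Hilbert spaces are complex and separable. Hilbert spaces, algebras and
tensor products are $\Z_2$-graded.

A \emph{Dixmier-Douady bundle} is a locally trivial bundle of
$C^*$-algebras whose fiber is the algebra $\K(\cH)$ of compact operators,
the structure group carrying the strong topology. A \emph{Morita
isomorphism} $\cE\colon\cA_1\da\cA_2$ is a bundle of
$\cA_2$-$\cA_1$-bimodules which locally has the form $\K(\cH_1,\cH_2)$.
Isomorphisms of algebra bundles give examples, and a Hilbert bundle $\cS$
gives a \emph{Morita trivialization} $\C\da\K(\cS)$. An isomorphism of
such bimodule bundles is called a \emph{2-isomorphism}, and we write
$\cE\simeq\cE'$ if one exists. A \emph{Morita morphism} covering $\Phi$ is
a Morita isomorphism $\cA_1\da\Phi^*\cA_2$.

The Dixmier-Douady bundles over $M$, with 2-isomorphism classes of Morita
isomorphisms as arrows, form a symmetric monoidal groupoid. We denote its
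identity arrows by $1$; the inverse $\cE^{-1}$ is the conjugate bimodule.
We need two formal properties.

\smallskip\noindent\emph{Cancellation.}
Every Morita isomorphism $\cA_1\otimes\cC\da\cA_2\otimes\cC$ is
2-isomorphic to $\cE\otimes1$ for some $\cE\colon\cA_1\da\cA_2$, unique up
to 2-isomorphism. Indeed, $\cC\otimes\cC^{\op}$ is Morita trivial, so
tensoring with $\cC$ is an equivalence of the groupoid.

\smallskip\noindent\emph{Homotopy invariance.}
Let $\cE$ be a Morita isomorphism between the pull-backs of $\cA_1,\cA_2$
to $M\times[0,1]$. Then its restrictions to the two ends satisfy
$\cE_0\simeq\cE_1$. Indeed, the bimodule maps from the pull-back of $\cE_0$
to $\cE$ form a graded line bundle. It is trivial over $M\times\{0\}$,
hence trivial.

\smallskip
Both properties hold, for the same reasons, when a compact Lie group acts
continuously on all the bundles and preserves their structure.

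\section{Families of spinor modules}\label{sec:spinor}
Families of subspaces of a normed vector bundle will carry the subspace
topology. We use the following test for continuity.
\begin{itemize}
\item[($*$)] Let $T$ be a fiberwise linear map of norm $\le1$ between two
such families. Suppose that a dense subset of each fiber consists of
values of continuous local sections $x$ for which $Tx$ is continuous.
Then $T$ is continuous.
\end{itemize}
This is immediate from $\|Ty-Tx(m)\|\le\|y-x(m)\|$, for $y$ in the fiber
at $m$.

\subsection{The spinor module of an admissible form}
Let $\beta$ be admissible for $E$. Then $J_\beta=\Om_\beta/|\Om_\beta|$ is
an orthogonal complex structure on each $R_m$. We extend it by zero on
$R_m^\perp$. Let $R_\beta^\pm\subset R^\C$ be its $\pm i$ eigenspaces, and
put
\[ S_\beta=\wedge R_\beta^+\ \subset\ \wedge V^\C.\]
The complex Clifford algebra $\Cl(R_m)$, with relations $v^2=B(v,v)$, acts
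on $\wedge V_m^\C$ by exterior multiplication and contraction:
\[ \varrho_\beta(v)=\sqrt2\,\big(\varepsilon(v^+)+\iota(v^-)\big),\qquad
v^\pm=\tfrac12(v\mp iJ_\beta v).\]
In the fiberwise decomposition
\begin{equation}\label{eq:split}
\wedge V^\C=S_\beta\otimes\wedge(R_\beta^+)^\perp,
\end{equation}
where $\perp$ refers to the Hermitian metric, the action is on the first
factor. There it is the usual spinor representation, so that
$\Cl(R_m)=\on{End}(S_{\beta,m})$.

\begin{example}
Let $j$ be the standard complex structure on $\R^2$, and let
$E_s=\{(sj\alpha,\alpha)\mid\alpha\in\R^2\}$ for $s\in M=\R$. The form
$\beta=0$ is admissible, with $J_\beta=-\on{sign}(s)j$. Thus $J_\beta$ is
discontinuous at $s=0$, where $\dim S_\beta$ drops from $2$ to $1$.
\end{example}

\begin{lemma}\label{lem:rho}
The map $\varrho_\beta$ from $\Cl(R)\subset\Cl(V)$ to
$\on{End}(\wedge V^\C)$ is continuous.
\end{lemma}
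\begin{proof}
For a continuous local section $w$ of $V$, the sections
$(a_\beta w)^\pm=\frac12(a_\beta\mp i|a_\beta|)w$ are continuous. Hence so
is $\varrho_\beta(a_\beta w)$. Every element of $\Cl(R_m)$ is the value of
a polynomial in such sections $a_\beta w$, and $*$-homomorphisms have norm
$\le1$. Now apply ($*$).
\end{proof}

\subsection{Change of admissible form}
Let $\gamma$ be a second admissible form.

\begin{lemma}\label{lem:J}
The difference $J_\gamma-J_\beta$ is a continuous endomorphism of $V$.
\end{lemma}
\begin{proof}
For $t\in\R$, the operator
\[ r_\beta(t)=(\Om_\beta-t)^{-1}P=a_\beta(1-ta_\beta)^{-1}\]
is continuous in $(m,t)$ and has norm at most $1/|t|$. Diagonalizing
$\Om_\beta$ shows that
$J_\beta=-\frac1\pi\lim_{c\to\infty}\int_{-c}^c r_\beta(t)\,dt$. By the
resolvent identity,
\[ J_\gamma-J_\beta=\frac1\pi\int_{-\infty}^\infty
r_\beta(t)\,(\gamma-\beta)\,r_\gamma(t)\,dt.\]
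The integrand is continuous, with norm at most $\|\gamma-\beta\|/t^2$. So
the integral converges locally uniformly in $m$.
\end{proof}

\begin{proposition}\label{prop:change}
Locally on $M$ there is a homeomorphism $S_\gamma\to S_\beta$ which is
fiberwise unitary, is even or odd, and commutes with the action of
$\Cl(R)$.
\end{proposition}
\begin{proof}
The element of $\Cl(R_m)$ that acts on $S_{\beta,m}$ as the degree
operator is
\[ N_\beta=\tfrac14\dim R_m+\tfrac i4\sum_k e_k\,(J_\beta e_k),\]
where $e_k$ is any orthonormal basis of $V_m$. (It suffices to check this
for $R_m=\R^2$ with $J_\beta e_1=e_2$, where the degree operator is
$\frac12(1+ie_1e_2)$.) By Lemma \ref{lem:J}, $N_\gamma-N_\beta$ is a
continuous section of $\Cl(R)$. By Lemma \ref{lem:rho},
\[ H=\deg+\varrho_\beta(N_\gamma-N_\beta)\]
is a continuous even endomorphism of the vector bundle $\wedge V^\C$. In
terms of \eqref{eq:split},
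\[ H=\varrho_\beta(N_\gamma)\otimes1+1\otimes\deg.\]

Since $\Cl(R_m)$ is a matrix algebra, there is a unitary intertwiner
$S_{\gamma,m}\to S_{\beta,m}$. Hence $N_\gamma$ acts on $S_{\beta,m}$ as a
non-negative operator, with kernel spanned by the image of
$1\in S_{\gamma,m}$. This line is the kernel of $H_m$. Thus $H$ has
constant rank, and $\ker H$ is a graded line bundle contained in
$S_\beta$.

A continuous local unit section $s$ of $\ker H$ therefore determines
fiberwise unitary intertwiners
\[ \varrho_\gamma(x)1\mapsto\varrho_\beta(x)s,\qquad x\in\Cl(R),\]
of the same parity as $s$. If $x$ is a continuous local section of
$\Cl(R)$, both sides are continuous by Lemma \ref{lem:rho}. So ($*$)
applies to this map and to its inverse.
\end{proof}

\subsection{Stabilization}
Fix a Hilbert space $\cH$ whose even and odd parts are both
infinite-dimensional, and put
\[ \cS_\beta=S_\beta\otimes\cH\ \subset\ \wedge V^\C\otimes\cH.\]

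\begin{proposition}\label{prop:triv}
$\cS_\beta$ is a locally trivial bundle of graded Hilbert spaces, with
fiber $\cH$.
\end{proposition}
\begin{proof}
We work over an open set on which $V$ has a frame $e_k$. Applying
monomials in the $\varrho_\beta(a_\beta e_k)$ to $1$, we get finitely many
continuous homogeneous sections that span every fiber of $S_\beta$. Tensor
them with the vectors of a homogeneous orthonormal basis of $\cH$. List
the even products as $x_1,x_2,\ldots$, repeating each infinitely often.
Choose distinct even basis vectors $h_n$ of $\cH$ such that $h_n$ does not
occur in $x_1,\ldots,x_n$, and put
\[ y_n=x_n+\tfrac1n\,(1\otimes h_n).\]
The $y_n$ are linearly independent at every point, since $1\otimes h_n$ is
orthogonal to $y_1,\ldots,y_{n-1}$ but not to $y_n$. Their span is dense
in the even part of every fiber, since each $x_k$ is the limit of a
subsequence. The Gram-Schmidt process turns them into continuous sections
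forming an orthonormal basis of the even part at every point. The odd part
is treated in the same way. By ($*$), the resulting trivialization is a
homeomorphism.
\end{proof}

\section{The Dirac-Dixmier-Douady functor}\label{sec:functor}
In Sections \ref{sub:obj} and \ref{sub:mor}, all Dirac structures are
even.

\subsection{The bundle of a Dirac structure}\label{sub:obj}
Define a family of $C^*$-algebras by
\[ \cA_E=\Cl(R)\otimes\K(\cH).\]
Each local admissible form $\beta$ identifies it with $\K(\cS_\beta)$,
which is locally trivial by Proposition \ref{prop:triv}. If $\tau$ is an
intertwiner as in Proposition \ref{prop:change}, then
$s\otimes h\mapsto(-1)^{|\tau||h|}\tau s\otimes h$ is a homogeneous
unitary homeomorphism $\cS_\gamma\to\cS_\beta$ commuting with $\cA_E$. In
local trivializations it is a strongly continuous family of unitaries.
Hence \emph{$\cA_E$ is a Dixmier-Douady bundle, and each global admissible
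form $\beta$ gives a Morita trivialization}
\[ \cS_\beta\colon\C\da\cA_E.\]

The construction commutes with pull-back, and an isometry $u\colon E\to E'$
induces an isomorphism $u_*\colon\cA_E\to\cA_{E'}$. For direct sums we
have
\[ \Cl(R_1\oplus R_2)=\Cl(R_1)\otimes\Cl(R_2),\qquad
S_{\beta_1\oplus\beta_2}=S_{\beta_1}\otimes S_{\beta_2}.\]
A fixed even unitary $\cH\otimes\cH\cong\cH$ thus gives compatible
isomorphisms
\begin{equation}\label{eq:sum}
\cA_{E_1}\otimes\cA_{E_2}\cong\cA_{E_1\oplus E_2},\qquad
\cS_{\beta_1}\otimes\cS_{\beta_2}\cong\cS_{\beta_1\oplus\beta_2},
\end{equation}
which we use as identifications. Reordering or rebracketing the factors
changes the first of these only by conjugation with a constant even
unitary of $\cH$, and such a conjugation is 2-isomorphic to the identity.

\subsection{The Morita morphism of a Dirac morphism}\label{sub:mor}
Let $f\colon E\da E'$ be a strong Dirac morphism. Lemma \ref{lem:graph},
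applied to $f$ and to the identity of $E'$, gives Morita trivializations
\[ \cS_{\beta_f}\colon\C\da\cA_E\otimes\cA_{(E')^{\op}},\qquad
\cS_{\beta_{\id}}\colon\C\da\cA_{E'}\otimes\cA_{(E')^{\op}}.\]
Using cancellation, we define $\cE_f\colon\cA_E\da\cA_{E'}$ by
\begin{equation}\label{eq:def}
\cE_f\otimes1\simeq\cS_{\beta_{\id}}\circ\cS_{\beta_f}^{-1}.
\end{equation}

\begin{lemma}\label{lem:formal}
These Morita isomorphisms have the following properties.
\begin{enumerate}
\item[(i)] $\cE_{\id}\simeq1$ and $\cE_{f\oplus g}\simeq\cE_f\otimes\cE_g$.
\item[(ii)] $\cE_{f\circ u}\simeq\cE_f\circ u_*$ for every isometry $u$.
\item[(iii)] If $f_t\colon E\da E'$ is a continuous path of strong Dirac
morphisms between fixed Dirac structures, then
$\cE_{f_0}\simeq\cE_{f_1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $f=\id$ the right side of \eqref{eq:def} is the identity. After
reordering the summands, $\beta_{f\oplus g}=\beta_f\oplus\beta_g$, and
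likewise for the identity morphisms; so (i) follows from \eqref{eq:sum}.
The isometry $u\oplus\id$ carries $\beta_{f\circ u}$ to $\beta_f$, so
$\cS_{\beta_f}\simeq(u_*\otimes1)\circ\cS_{\beta_{f\circ u}}$, which gives
(ii). For (iii), regard the path as one morphism over $M\times[0,1]$ and
use homotopy invariance.
\end{proof}

\subsection{Functoriality}
For an arbitrary Dirac structure, put $\wh E=E$ where $E$ is even, and
$\wh E=E\oplus\R$ where it is odd. Strong Dirac morphisms preserve the
parity, so we may put $\wh f=f$ or $\wh f=f\oplus\id$ accordingly. This is
a functor into even Dirac structures, and we define
\[ \cA_E=\cA_{\wh E},\qquad \cE_f=\cE_{\wh f}.\]
If $f$ covers $\Phi$, we obtain in this way a Morita morphism
$\cE_f\colon\cA_E\da\cA_{\Phi^*E'}=\Phi^*\cA_{E'}$ covering $\Phi$.

For $V$ of rank $n$ let $\wt\Cl(V)=\Cl(V\oplus\R^n)$, as in \cite{AM}. The
standard spinor modules of the spaces $\R^{2k}$ make it Morita isomorphic
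to $\Cl(V)$ for $n$ even, and to $\Cl(V\oplus\R)$ for $n$ odd.

\begin{theorem}[Alekseev-Meinrenken]\label{th:main}
The assignments $E\mapsto\cA_E$ and $f\mapsto\cE_f$ commute with
pull-back, and have the following properties.
\begin{enumerate}
\item[(a)] For strong Dirac morphisms $f\colon E\da E'$ and
$g\colon E'\da E''$, covering arbitrary maps,
\[ \cE_{g\circ f}\simeq\cE_g\circ\cE_f,\qquad\cE_{\id}\simeq1.\]
\item[(b)] There are canonical Morita isomorphisms
$\cA_{E_1}\otimes\cA_{E_2}\da\cA_{E_1\oplus E_2}$. Up to 2-isomorphism,
they are associative and natural for strong Dirac morphisms.
\item[(c)] If $E\cap V$ is a sub-bundle, there is a canonical Morita
isomorphism $\wt\Cl(E\cap V)\da\cA_E$. Special cases are
$\C\da\cA_{V^*}$ and $\wt\Cl(V)\da\cA_V$.
\item[(d)] Let $\om$ be a symplectic form on $V$. Under (c), the Morita
isomorphism of $(0,\om)\colon V\da0$ is inverse to the spinor module
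$\C\da\Cl(V)$ of the complex structure $\om/|\om|$.
\end{enumerate}
All of this holds equivariantly, for a compact Lie group preserving the
data.
\end{theorem}

\begin{proof}
(a) We may assume that the three Dirac structures are even and have the
same base. The identity was treated in Lemma \ref{lem:formal}. The
rotations
\[ \rho_t=\begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix},
\qquad 0\le t\le\pi/2,\]
of $V'\oplus V'$ are isometries of $E'\oplus E'$. Let
$u\colon E\oplus E'\to E'\oplus E$ be the isometry $u(v,v')=(-v',v)$. Then
$\rho_t\circ(f\oplus\id)$ is a path of strong Dirac morphisms from
$f\oplus\id$ to $(\id\oplus f)\circ u$. Composing it with $g\oplus\id$
gives a path from $(g\circ f)\oplus\id$ to $(g\oplus f)\circ u$. We apply
Lemma \ref{lem:formal}, first to the second path and then to the first:
\begin{align*}
\cE_{g\circ f}\otimes1
&\simeq(\cE_g\otimes\cE_f)\circ u_*\\
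&\simeq(\cE_g\otimes1)\circ(1\otimes\cE_f)\circ u_*\\
&\simeq(\cE_g\otimes1)\circ(\cE_f\otimes1).
\end{align*}
Now cancel the second factor.

(b) For even structures, use \eqref{eq:sum} and Lemma
\ref{lem:formal}(i). In general, follow \eqref{eq:sum} by $\cE_c$, where
\[ c\colon\wh E_1\oplus\wh E_2\da\wh{E_1\oplus E_2}\]
moves the added copies of $\R$ to the end and, if there are two, removes
them by the morphism $(0,\om_0)\colon\R^2\da0$ of the standard symplectic
form. Since $c$ is natural in $E_1,E_2$, naturality follows from (a). For
a triple sum, the two composites of such morphisms are equal unless all
three summands are odd. In that case they differ by a cyclic permutation
of $\R^3$. This lies in the connected group $\on{SO}(3)$, so Lemma
\ref{lem:formal}(iii) applies.

(c) Put $K=E\cap V$. By isotropy, $\alpha\perp K$ for all
$(v,\alpha)\in E$. Hence $E=K\oplus E_1$, where $E_1$ is a Dirac structure
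on $K^\perp$ for which the zero form is admissible. So $\cA_{E_1}$ has a
canonical Morita trivialization. By definition, $\cA_K$ is the tensor
product of $\K(\cH)$ with the ordinary Clifford bundle of $K$ or
$K\oplus\R$. The claim follows from (b).

(d) Here $R=V$, $\sigma=0$, $V'=0$ and $\beta_f=\om$. Thus $S_{\beta_f}$ is
the spinor module of $\om/|\om|$, while $S_{\beta_{\id}}=\C$. The claim is
the definition \eqref{eq:def}.

Finally, let a compact Lie group $G$ act on the data, and trivially on
$\cH$. The action is an isometry between the two pull-backs of $E$ to
$G\times M$. It therefore induces continuous actions on $\cA_E$ and, for
invariant $\beta$, on $\cS_\beta$. The forms $\beta_f$, and all the
isometries and paths used above, are invariant. So the proof applies
unchanged.
\end{proof}

\begin{remark}
Since morphisms need not preserve metrics, (a) applied to $(\id,0)$ shows
that different metrics on $V$ give canonically Morita isomorphic bundles.
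For the opposite sign convention in (d), replace every $J_\beta$ by
$-J_\beta$.
\end{remark}

\section{Compact Lie groups and q-Hamiltonian spaces}\label{sec:qham}
Let $G$ be a compact Lie group with an invariant inner product $B$ on
$\mathfrak g$, and with Maurer-Cartan forms $\theta^L,\theta^R$. The
\emph{Cartan-Dirac structure} $E_G$ on $TG$ is spanned by the sections
\[ \big(\xi^L-\xi^R,\ \tfrac12B(\theta^L+\theta^R,\xi)\big),\qquad
\xi\in\mathfrak g.\]
Its range at $g$ is the tangent space to the conjugacy class $C_g$. Put
$\cA_G=\cA_{E_G}$. If $G$ is connected then $E_G$ is even, and
\[ (\cA_G)_g=\Cl(T_gC_g)\otimes\K(\cH).\]
By Proposition \ref{prop:compare} below, $\cA_G$ is equivariantly Morita
isomorphic to the Atiyah-Segal bundle $\cA_G^{\on{Spin}}$ of \cite{AM}.

We quote two facts from Dirac geometry. First, the differential of the
group multiplication, together with a constant multiple of
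$B(\on{pr}_1^*\theta^L,\on{pr}_2^*\theta^R)$, is an equivariant strong
Dirac morphism $E_G\times E_G\da E_G$ \cite[Theorem 3.9]{ABM}. It is
associative because this 2-form is a group cocycle. Second, for a
q-Hamiltonian $G$-space $(M,\om,\Phi)$ the pair $(d\Phi,\om)$ is an
equivariant strong Dirac morphism $TM\da E_G$ \cite{BC}. Theorem
\ref{th:main} now gives the two main applications of \cite{AM}.

\begin{corollary}
The multiplication of $G$ is covered by an equivariant Morita morphism
$\on{pr}_1^*\cA_G\otimes\on{pr}_2^*\cA_G\da\cA_G$, associative up to
2-isomorphism. The moment map of a q-Hamiltonian $G$-space is covered by
a canonical equivariant Morita morphism $\wt\Cl(TM)\da\cA_G$.
\end{corollary}

The second morphism is the twisted $\on{Spin}_c$-structure of $M$. For $G$
connected, \eqref{eq:def} expresses it through the spinor modules of the
symplectic vector spaces $T_mM\oplus T_gC_g$ and $T_gC_g\oplus T_gC_g$,
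where $g=\Phi(m)$.

\appendix
\section{Comparison with the boundary value construction}
We write $\cB_E$ for the Dixmier-Douady bundle of \cite{AM}, and begin
with the definitions from Sections 4 and 5 of that paper. There is a
unique orthogonal automorphism $A$ of $V$ with
\[ E=\{((1-A^{-1})w,\ \tfrac12(1+A^{-1})w)\mid w\in V\}.\]
Let $D=\partial/\partial t$ on $\cV=L^2([0,1],V)$, with boundary condition
$\psi(1)=-A\psi(0)$. In the odd case one adds to $\cV$ a copy of $\R$ on
which $D=0$. Locally, $D$ has invertible skew-adjoint perturbations $D'$
of finite rank, and $\cB_E$ is the bundle of compact operators on the Fock
bundle of $D'/|D'|$. These local descriptions are glued by intertwiners of
$\Cl(\cV)$-modules.

Passing from $E$ to $E\oplus(V')^*$ adds to $D$ the anti-periodic operator
for $V'$, which is invertible. Tensoring with its Fock bundle gives
$\cI\colon\cB_E\da\cB_{E\oplus(V')^*}$. Likewise one has
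$\cI'\colon\cB_{E'}\da\cB_{V^*\oplus E'}$. For a strong Dirac morphism
$f=(\Theta,\om)\colon E\da E'$, the maps $v\mapsto((1-t)v,t\Theta v)$ and
the forms $t\om$ define strong Dirac morphisms $f_t\colon E\da E_t$, where
$E_t$ is a path from $E_0=E\oplus(V')^*$ to $E_1=V^*\oplus E'$.
Trivializing along this path gives an isomorphism
$T\colon\cB_{E_0}\to\cB_{E_1}$. The Morita morphism assigned to $f$ in
\cite{AM} is
\[ \cE_f^{\mathrm{AM}}=(\cI')^{-1}\circ T\circ\cI.\]

\begin{proposition}\label{prop:compare}
There are canonical Morita isomorphisms $\cM_E\colon\cA_E\da\cB_E$,
compatible with pull-backs and group actions, such that
\[ \cE_f^{\mathrm{AM}}\circ\cM_E\simeq\cM_{E'}\circ\cE_f\]
for every strong Dirac morphism $f\colon E\da E'$.
\end{proposition}
\begin{proof}
The range of $E$ is $R=\ker(A-1)^\perp$. Thus $R^\C$ is spanned by vectors
$v$ with $Av=-e^{i\lambda}v$ and $|\lambda|<\pi$. The map
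$v\mapsto e^{i\lambda t}v$ identifies $R_m$ isometrically with the
spectral subspace $|D_m|<\pi$. Under this identification
\[ Dv=i\lambda v,\qquad
\sigma v=\tfrac12(A+1)(A-1)^{-1}v=\tfrac i2\tan(\lambda/2)\,v.\]
So $D$ and $\sigma$ have the same sign on $R$.

For $0<\eps<\pi$, let $U_\eps\subset M$ be the open set on which
$-e^{i\eps}$ is not an eigenvalue of $A$. These sets cover $M$. Over
$U_\eps$, the condition $|\lambda|<\eps$ defines a sub-bundle $W_\eps$ of
both $V$ and $\cV$. In the odd case we add the extra copy of $\R$ to it.
Using admissible forms and perturbations supported in $W_\eps$, we find
\[ \cA_E|_{U_\eps}=\Cl(W_\eps)\otimes\K(\cS^\eps),\qquad
\cB_E|_{U_\eps}=\Cl(W_\eps)\otimes\K(\cF^\eps).\]
Here $\cS^\eps$ is the Hilbert bundle of the zero form, which is
admissible on the complement of $W_\eps$ in $V$, and $\cF^\eps$ is the
Fock bundle of $D/|D|$ on the complement of $W_\eps$ in $\cV$.

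Let $\eps<\delta$. Over $U_\eps\cap U_\delta$, the operators $D$ and
$\sigma$ define the same complex structure on $W_\delta\ominus W_\eps$.
Its spinor bundle $S_{\eps\delta}$ satisfies
\[ \cS^\eps=S_{\eps\delta}\otimes\cS^\delta,\qquad
\cF^\eps=S_{\eps\delta}\otimes\cF^\delta,\]
and both algebra bundles are glued by
$\Cl(W_\eps)\otimes\on{End}(S_{\eps\delta})=\Cl(W_\delta)$. The same
identifications glue the bimodules
$\Cl(W_\eps)\otimes\K(\cS^\eps,\cF^\eps)$. The cocycle condition holds
because $S_{\eps\eta}=S_{\eps\delta}\otimes S_{\delta\eta}$ for
$\eps<\delta<\eta$. This defines $\cM_E$, with no choices involved.

Now let $k\colon E\da E_0$ and $k'\colon E'\da E_1$ be the inclusions, so
that $f_0=k$ and $f_1=k'\circ f$. Adding $(V')^*$ to $E$ does not change
$R$ or $\sigma$. Hence $\cA_{E_0}=\cA_E$, and $\cE_k\simeq1$ because the
two spinor modules in \eqref{eq:def} coincide. The bundles $W_\eps$ and
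$\cS^\eps$ are also unchanged, while $\cF^\eps$ is tensored with the Fock
bundle that defines $\cI$. The same holds for $k'$. Therefore
\[ \cM_{E_0}\circ\cE_k\simeq\cI\circ\cM_E,\qquad
\cM_{E_1}\circ\cE_{k'}\simeq\cI'\circ\cM_{E'}.\]
The family $\cM_{E_t}\circ\cE_{f_t}\colon\cA_E\da\cB_{E_t}$ is a Morita
isomorphism over $M\times[0,1]$. Trivialize $\cB_{E_t}$ along the
interval. Then homotopy invariance and Theorem \ref{th:main}(a) give
\[ T\circ\cM_{E_0}\circ\cE_k\simeq\cM_{E_1}\circ\cE_{k'}\circ\cE_f.\]
Thus $T\circ\cI\circ\cM_E\simeq\cI'\circ\cM_{E'}\circ\cE_f$, as claimed.
\end{proof}

In particular, Theorem \ref{th:main}(a) implies the functoriality theorem
of \cite[Section 5.3]{AM} for the bundles and morphisms defined there.

\begin{thebibliography}{99}

\bibitem{ABM} A.~Alekseev, H.~Bursztyn and E.~Meinrenken,
\emph{Pure spinors on Lie groups},
Ast\'erisque \textbf{327} (2009), 131--199.

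\bibitem{AMM} A.~Alekseev, A.~Malkin and E.~Meinrenken,
\emph{Lie group valued moment maps},
J. Differential Geom. \textbf{48} (1998), 445--495.

\bibitem{AM} A.~Alekseev and E.~Meinrenken,
\emph{Dirac structures and Dixmier-Douady bundles},
Int. Math. Res. Not. (2012), 904--956; arXiv:0907.1257.

\bibitem{AS} M.~Atiyah and G.~Segal,
\emph{Twisted $K$-theory},
Ukr. Mat. Visn. \textbf{1} (2004), 287--330.

\bibitem{BC} H.~Bursztyn and M.~Crainic,
\emph{Dirac structures, momentum maps, and quasi-Poisson manifolds},
The breadth of symplectic and Poisson geometry, Progr. Math. \textbf{232},
Birkh\"auser, 2005, 1--40.

\bibitem{BR} H.~Bursztyn and O.~Radko,
\emph{Gauge equivalence of Dirac structures and symplectic groupoids},
Ann. Inst. Fourier \textbf{53} (2003), 309--337.

\bibitem{CMM} A.~Carey, J.~Mickelsson and M.~Murray,
\emph{Index theory, gerbes, and Hamiltonian quantization},
Comm. Math. Phys. \textbf{183} (1997), 707--722.

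\bibitem{Co} T.~Courant,
\emph{Dirac manifolds},
Trans. Amer. Math. Soc. \textbf{319} (1990), 631--661.

\bibitem{DD} J.~Dixmier and A.~Douady,
\emph{Champs continus d'espaces hilbertiens et de $C^*$-alg\`ebres},
Bull. Soc. Math. France \textbf{91} (1963), 227--284.

\bibitem{GR} K.~Gaw\c{e}dzki and N.~Reis,
\emph{WZW branes and gerbes},
Rev. Math. Phys. \textbf{14} (2002), 1281--1334.

\bibitem{Ka} G.~Kasparov,
\emph{Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu},
J. Operator Theory \textbf{4} (1980), 133--150.

\bibitem{LMS} Y.~Loizides, E.~Meinrenken and Y.~Song,
\emph{Spinor modules for Hamiltonian loop group spaces},
arXiv:1706.07493.

\bibitem{Me1} E.~Meinrenken,
\emph{The basic gerbe over a compact simple Lie group},
Enseign. Math. \textbf{49} (2003), 307--333.

\bibitem{Me2} E.~Meinrenken,
\emph{Twisted $K$-homology and group-valued moment maps},
Int. Math. Res. Not. (2012), 4563--4618; arXiv:1008.1261.

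\bibitem{Pl} R.~Plymen,
\emph{Strong Morita equivalence, spinors and symplectic spinors},
J. Operator Theory \textbf{16} (1986), 305--324.

\bibitem{So} Y.~Song,
\emph{Dirac operators on quasi-Hamiltonian $G$-spaces},
arXiv:1503.03150.

\end{thebibliography}

\end{document}
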